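\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }
{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title[Singular martingales for Hermite processes]{Singular martingales and
absence of innovations for Hermite processes of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hermite processes of even order, the first of which is the
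Rosenblatt process, for any self-similarity parameter $H\in(\frac12,1)$. We
prove that every square-integrable martingale of their natural filtration has
a bracket which is almost surely singular with respect to Lebesgue measure.
In particular this filtration is not Brownian. It carries no Brownian motion
at all, and no other non-deterministic process whose increments are
independent of the past. Thus, unlike fractional Brownian motion, these
processes have no innovation. The proof combines projective invariance, a
strict inequality for conditional mutual information, and a nonlinear form of
the Levinson recursion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Prediction, filtering and likelihood inference for an observed process take
place in its natural filtration. The usual way into that filtration is an
\emph{innovation}: a process, most often a Brownian motion, which is computed
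causally from the data and whose increments are independent of the observed
past. Fractional Brownian motion (fBm) has one. Its Volterra representation
can be inverted, so its natural filtration is that of a Wiener process. This
fact goes back to Molchan and Golosov, and it underlies the prediction and
Girsanov formulas for fBm (see \cite{NVV}).

The Hermite processes $Z^{(q,H)}$, which arise in the non-central limit
theorems of \cite{DM} and \cite{Ta}, are the standard non-Gaussian
counterparts of fBm. Chronopoulou, Tudor and Viens \cite{CTV} showed that for
$q\ge2$ their renormalized quadratic variation has a Rosenblatt limit, and
that its chaos components reproduce other Hermite variables. They also
stressed that a statistician can only use those functionals of the underlying
Wiener process which are observed. Estimation has advanced since then (see
\cite{AT}, \cite{ALT}), as have the stochastic calculus (see \cite{T},
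\cite{Ar}) and the theory of densities (see \cite{Mo}). These works all argue
on the Wiener space of the driving noise. For even $q$, to our knowledge, it
has not been decided whether the observed filtration is Brownian, or whether
it admits an innovation of any kind. This is a continuous-time instance of
Wiener's question on nonlinear innovations, studied by Rosenblatt in
\cite{Ro}.

The question is not whether the driving Wiener process $W$ can be recovered.
The process $|W|$ forgets the signs of all excursions of $W$, and yet its
filtration is Brownian, by Tanaka's formula. A negative answer has to exclude
every candidate at once. The well-known non-Brownian filtrations of
\cite{DFST} and \cite{Ts} still carry Brownian motions. The closest precedent
that we know for our result is Kusuoka's theorem \cite{Ku} on the singularity
of energy measures for the diffusion on the Sierpi\'nski gasket. Its proof
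uses the Markov property and products of explicit finite matrices, neither of
which is available here.

\subsection{Main results: summary and discussion}
Let $(\F_t)_{t\ge0}$ be the completed natural filtration of $Z^{(q,H)}$. We
write $\langle M\rangle$ for the predictable bracket of a martingale $M$.

\begin{theorem}\label{main}
Let $q$ be even and $H\in(\frac12,1)$. For every locally square-integrable
$(\F_t)$-martingale $M$, the measure $d\langle M\rangle_t$ is almost surely
singular with respect to Lebesgue measure.
\end{theorem}

In words, an observer of $Z^{(q,H)}$ receives all new information on a random
set of times of zero length. This has the following consequences.

\begin{theorem}\label{cons}
Let $q$ be even and $H\in(\frac12,1)$.
\begin{itemize}
\item[(a)] If $L$ is adapted and $L_t-L_s$ is independent of $\F_s$ for all
$s<t$, then $L$ is deterministic. In particular there is no
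$(\F_t)$-Brownian motion, and no L\'evy process generates $(\F_t)$.
\item[(b)] Every continuous $(\F_t)$-semimartingale has a singular quadratic
variation. No equivalent change of probability creates an $(\F_t)$-Brownian
motion.
\item[(c)] Let $M_t=\E[F\,|\,\F_t]$ be the best predictor of a
square-integrable variable $F$. Then $v(t)=\E[M_t^2]$ is absolutely
continuous. For almost every $t$, as $\varepsilon\downarrow0$, the variable
$\varepsilon^{-1/2}(M_{t+\varepsilon}-M_t)$ tends to $0$ in probability,
although its second moment tends to $v'(t)$.
\end{itemize}
\end{theorem}

Both theorems apply to the solution of $dY_t=b(Y_t)dt+dZ_t^{(q,H)}$ with $b$
Lipschitz and $Y_0$ deterministic, for instance to the Hermite
Ornstein--Uhlenbeck process, since it generates the same filtration. The
parity assumption cannot be dropped (Remark \ref{odd}). We do not determine
whether the martingales are continuous, nor the dimension of the sets which
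carry their brackets.

The proof starts from a formula for the information which crosses an observed
interval. Let $\F_{s,t}$ be generated by the increments of $Z^{(q,H)}$ in
$[s,t]$, and put
\begin{equation}\label{par}
H'=1+\frac{H-1}{q},\qquad \alpha=2-2H',\qquad
\delta=H'-\frac12=\frac{1-\alpha}{2}.
\end{equation}

\begin{theorem}\label{info}
There is a constant $c=c(q,H)\le\delta^2/2$ such that, for $s'<s<t<t'$, the
conditional mutual information satisfies
\[
I(\F_{s',s};\F_{t,t'}\,|\,\F_{s,t})
=c\int_{s'}^{s}\int_t^{t'}\frac{du\,dx}{(u-x)^2}.
\]
If $q$ is even, then $c<\delta^2/2$.
\end{theorem}

Theorem \ref{info} is proved in Section \ref{SecInfo}. To see how it is used,
suppose that the filtration $(\F_{s,u})_{u\ge s}$ carries a Brownian motion.
If the observation starts earlier, at $x<s$, this motion acquires a drift
$\theta(x,u)$, which is a martingale as $x$ decreases. Theorem \ref{info}
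bounds the \emph{mean} of the quadratic variation of that martingale by
$2c\,dx/(u-x)^2$. In Section \ref{SecRig} we show, by projective invariance
and ergodicity, that the bound holds \emph{almost surely}. The result is a
closed recursion between forward and backward martingales with bounded
bracket densities. In Section \ref{SecSing} we test it against a constant
shift of the underlying Gaussian noise. The recursion prevents the response
from decaying faster than $r^{-\sqrt{2c}}$ on intervals of length $r$, while
the Cameron--Martin theorem forces the decay $r^{-\delta}$. Since
$\sqrt{2c}<\delta$, the response vanishes. A second use of the recursion
shows that the martingale itself vanishes. Section \ref{SecCons} contains the
proof of Theorem \ref{cons}.

Several ingredients are borrowed. The projective invariance of fBm is known
(see \cite{JNO}). Extracting a constant from an entropy by means of
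space-time symmetry follows the entropic $c$-theorem of Casini and Huerta
\cite{CH}. The link between information and the drift in an enlarged
filtration is classical (see \cite{ADI}). In the Gaussian case our recursion
is Krein's continuous analogue of the Levinson recursion, and its coefficient
$\delta/(u-x)$ corresponds to the partial autocorrelations found by Hosking
\cite{Ho}. Parity enters through Griffiths' first inequality \cite{Gri} for
the signs of a Gaussian vector, whose Ising structure is exploited in
\cite{LW}. The new steps are the strict inequality, the almost sure bound,
and their use in the recursion.

\section{Preliminaries}

\subsection{The Hermite process and its projective invariance}
Let $W$ be a two-sided Wiener process on its canonical space
$(\Omega,\PP)$, and let $I_n$ denote its multiple integrals. Put
$k_u(y)=c_\alpha(u-y)_+^{\delta-1}$, where $c_\alpha>0$ is chosen so that
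$\int k_uk_v=|u-v|^{-\alpha}$. Define
\[
X(f)=I_1\Big(\int f(u)k_u\,du\Big),\qquad
Z(f)=I_q\Big(\int f(u)k_u^{\otimes q}\,du\Big).
\]
By the Hardy--Littlewood--Sobolev inequality, $X$ and $Z$ are bounded linear
maps into $L^2(\Omega)$ from $L^{1/H'}(\R)$ and $L^{1/H}(\R)$ respectively.
Up to positive constants, $B_t=X(1_{[0,t]})$ is a fBm with parameter $H'$ and
$Z_t=Z(1_{[0,t]})$ is the Hermite process $Z^{(q,H)}$. The finite-interval
representation used in \cite{CTV} has the same law (see \cite{PT}).

Write $Ch=h*|\cdot|^{-\alpha}$, so that $\E[X(f)X(h)]=\int f\,Ch$, and
$\mathcal E(h)=\exp(X(h)-\frac12\E[X(h)^2])$. The variables $\mathcal E(h)$
are total in $L^2(\Omega)$, so $Z(f)$ is characterized by
\begin{equation}\label{S}
\E[Z(f)\mathcal E(h)]=\int f(u)\,(Ch(u))^q\,du .
\end{equation}
For a centered Gaussian variable $Y$ of variance $\rho^2$ we put
$\wick{Y^q}=\rho^q\He_q(Y/\rho)$, where $\He_q$ is the monic Hermite
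polynomial.

By a \emph{M\"obius map} we mean an orientation-preserving fractional linear
map $g$ of $\R\cup\{\infty\}$. It satisfies
$|g(x)-g(y)|^2=g'(x)g'(y)|x-y|^2$, and so it preserves the measure
\[
\lambda(dx,du)=\frac{dx\,du}{(u-x)^2}.
\]
Define $V_g^Kf$ by $(V_g^Kf)(g(x))=g'(x)^{-K}f(x)$. A change of variables
gives
\begin{equation}\label{Cg}
(CV_g^{H'}h)(g(x))=g'(x)^{-\alpha/2}\,Ch(x).
\end{equation}
Hence $V_g^{H'}$ preserves the covariance of $X$ and induces a
measure-preserving transformation of $\Omega$. We denote its action on random
variables by $U_g$. By (\ref{S}), (\ref{Cg}) and $H=1-q\alpha/2$,
\[
U_gX(h)=X(V_g^{H'}h),\qquad U_gZ(f)=Z(V_g^Hf).
\]
The representation $g\mapsto U_g$ is strongly continuous on $L^2(\Omega)$.
Nontrivial translations are mixing, because the covariance tends to zero. The
reflection $x\mapsto-x$ also preserves the joint law of $X$ and $Z$.

For an arc $J$ of $\R\cup\{\infty\}$, let $\F_J$ and $\G_J$ be the completed
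$\sigma$-fields generated by the $Z(f)$ and by the $X(f)$, respectively, with
$f$ vanishing outside $J$. When $J=[s,t]$ we write $\F_{s,t}$ and $\G_{s,t}$.
Thus $\F_t=\F_{0,t}$. The map $U_g$ sends $\F_J$ to $\F_{gJ}$ and $\G_J$ to
$\G_{gJ}$. We have $\F_J\subset\G_J$, because an increment of $Z$ is an
$L^2$ limit of Hermite variations of $B$ over the same interval (see
\cite{NNT}).

The filtration $(\G_{s,t})_{t\ge s}$ is Brownian, as recalled below, so
$\F_{s,s+}$ is trivial. The filtration $(\F_{s,t})_{t\ge s}$ is also
right-continuous at every $t>s$. Indeed its set of discontinuities is
countable, by separability, and invariant under dilations about $s$. We use
the general theory of martingales as presented in \cite{JS}.

\subsection{Prediction of fractional Brownian motion}
Let
\[
w_{s,t}(x)=\frac{\sin\pi\delta}{\pi}\,\big((x-s)(t-x)\big)^{-\delta}
1_{(s,t)}(x),\qquad M(s,t)=X(w_{s,t}).
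\]
We recall two facts from \cite{NVV}: $Cw_{s,t}=1$ on $[s,t]$, and
$M(s,\cdot)$ generates the filtration $\G_{s,\cdot}$. By the first fact,
$\E[M(s',t')\,|\,\G_{s,t}]=M(s,t)$ when $[s,t]\subset[s',t']$, and
$\E[M(s,t)^2]=\kappa(t-s)^\alpha$ for a constant $\kappa>0$. Thus $M$ is a
Gaussian martingale in each of its two variables, and
\begin{equation}\label{Ws}
W^s_t=(\alpha\kappa)^{-1/2}\int_s^t(u-s)^\delta M(s,du)
\end{equation}
is a Brownian motion which generates $\G_{s,\cdot}$.

For $J=[s,t]$ and $z\in\R\setminus J$, define $g$ by $g^{-1}(x)=1/(z-x)$. Put
\begin{equation}\label{p}
p_{J,z}(x)=(V_g^{H'}w_{g^{-1}(s),g^{-1}(t)})(x)
=\frac{|z-s|^\delta|z-t|^\delta}{|z-x|}\,w_{s,t}(x).
\end{equation}
By (\ref{Cg}), $Cp_{J,z}(x)=|z-x|^{-\alpha}$ on $J$. Therefore, if $f$ is
bounded with compact support disjoint from $J$,
\begin{equation}\label{pred}
\E[Z(f)\,|\,\G_J]=\int f(z)\,\wick{X(p_{J,z})^q}\,dz .
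\end{equation}
To check this, multiply both sides by $\mathcal E(h)$ with $h$ supported in
$J$ and use (\ref{S}).

\subsection{Conditional mutual information}
Let $\mathcal A_1,\mathcal A_2,\mathcal A_0$ be generated by random elements
$Y_1,Y_2,Y_0$ of Polish spaces, with joint law $P$. Let $R$ be the law which
has the same marginals for $(Y_1,Y_0)$ and for $(Y_0,Y_2)$, and under which
$Y_1$ and $Y_2$ are conditionally independent given $Y_0$. Then
$I(\mathcal A_1;\mathcal A_2\,|\,\mathcal A_0)$ is the relative entropy of
$P$ with respect to $R$. It is symmetric and increasing in its first two
arguments, and continuous along increasing sequences of either of them. It
vanishes exactly in the case of conditional independence, and it obeys the
chain rule
\[
I(\mathcal A_1;\mathcal A_2\vee\mathcal A_3\,|\,\mathcal A_0)
=I(\mathcal A_1;\mathcal A_2\,|\,\mathcal A_0)
+I(\mathcal A_1;\mathcal A_3\,|\,\mathcal A_0\vee\mathcal A_2);
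\]
see \cite{Gr}. We also need two standard inequalities for the relative
entropy $D$. The first is
\begin{equation}\label{DV}
\E_P[\Psi]\le D(P\,|\,R)+\log\E_R[e^\Psi].
\end{equation}
The second is F\"ollmer's inequality: the law of a Brownian motion plus an
adapted drift $\int\theta_u\,du$ has entropy at most
$\frac12\E\int\theta_u^2\,du$ relative to Wiener measure (see \cite{Le}).

\section{Information across an observed interval}\label{SecInfo}

We begin with the Gaussian noise. The exact constant in the next bound is
essential.

\begin{proposition}\label{gauss}
We have $I(\G_{-\infty,-1};\G_{0,1})<\infty$. For $s'<s<t<t'$,
\[
I(\G_{s',s};\G_{t,t'}\,|\,\G_{s,t})\le\frac{\delta^2}{2}\,
\lambda([s',s]\times[t,t']).
\]
\end{proposition}

\begin{pf}
The first assertion is known (see \cite{NS}, \cite{Pi}), and we recall why it
holds. The process $\xi(u)=\int_{-\infty}^{-1}k_u(y)dW_y$ is smooth for
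$u>-1$. Let $\chi$ be smooth, zero near $-1$ and equal to $1$ on $[0,1]$.
Abel's equation $\int_{-1}^uk_u(y)\zeta(y)dy=(\chi\xi)(u)$ is solved by a
multiple of $\int_{-1}^y(y-u)^{-\delta}(\chi\xi)'(u)du$, so that
$\E\int_{-1}^1\zeta^2<\infty$. The restriction of $X$ to $[0,1]$ is a
function of $dW+\zeta\,dy$ on $[-1,1]$, while $\zeta$ and $\G_{-\infty,-1}$
depend only on the increments of $W$ before $-1$. By the Cameron--Martin
theorem, the mutual information is at most $\frac12\E\int_{-1}^1\zeta^2$.

For the second assertion take $f\in C_c^\infty(\R)$ and $h=Cf$, which is
smooth. The function $m(s,t)=\E[M(s,t)X(f)]$ is a constant multiple of
$(t-s)^{1-2\delta}n(s,t)$, where
\[
n(s,t)=\int_0^1(y(1-y))^{-\delta}h(s+y(t-s))\,dy .
\]
An integration by parts in $y$ gives the Euler--Poisson--Darboux equation
$(t-s)\partial_s\partial_tn=(1-\delta)(\partial_tn-\partial_sn)$. Hence
$(t-s)\partial_s\partial_tm=\delta(\partial_tm-\partial_sm)$, that is,
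\[
\partial_s\big[(t-s)^\delta\partial_tm\big]
=-\delta\,(t-s)^{\delta-1}\partial_sm .
\]
Integrate this over a rectangle. Since the $X(f)$ are dense in the first
chaos, (\ref{Ws}) gives, for $v\ge t$,
\[
W^s_v-W^s_t=W^{s'}_v-W^{s'}_t+\int_t^v\theta_u\,du,\qquad
\theta_u=-\frac{\delta}{\sqrt{\alpha\kappa}}
\int_{s'}^s(u-x)^{\delta-1}M(dx,u).
\]
Here $\theta_u$ is $\G_{s',u}$-measurable and
$\E[\theta_u^2]=\delta^2\int_{s'}^s(u-x)^{-2}dx$. The Brownian path
$(W^s_v-W^s_t)_{t\le v\le t'}$ is independent of $\G_{s,t}$, and together
they generate $\G_{s,t'}$. So the information to be bounded is the mean
entropy, relative to Wiener measure, of the law of this path given
$\G_{s',t}$. F\"ollmer's inequality concludes the proof.
\end{pf}

\begin{lemma}\label{grif}
Let $q$ be even. If $f,h\in L^{1/H'}$ are nonnegative and supported in
$[0,1]$, then $\E[X(f)X(h)\,|\,\F_{0,1}]\ge0$ almost surely.
\end{lemma}

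\begin{pf}
Let $(\xi_k)$ be the centered stationary Gaussian sequence of variance one
with spectral density proportional to $(1-\cos\omega)^{-\delta}$. Its
covariance is asymptotic to a positive multiple of $k^{-\alpha}$ (see
\cite{Ho}). The Taylor coefficients of $1-(1-z)^\delta$ are nonnegative, so
$1-(1-\cos\omega)^\delta$ is the characteristic function of a symmetric law
on $\mathbb Z$. The covariance of $\xi$ is therefore proportional to the
Green function of a transient random walk. Its restriction to
$\{1,\dots,n\}$ is proportional to $(\mathrm{Id}-\Pi)^{-1}$, where $\Pi$ is
the transition matrix of the walk observed at its visits to this set.

Given $|\xi_1|,\dots,|\xi_n|$, the signs $\epsilon_i$ of the $\xi_i$ thus
have a law proportional to $\exp(\sum_{i<j}a_{ij}\epsilon_i\epsilon_j)$ with
$a_{ij}\ge0$. Expanding the exponential shows that
$\E[\xi_i\xi_j\,|\,|\xi_1|,\dots,|\xi_n|]\ge0$.

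By the multivariate non-central limit theorem (see \cite{DM}, \cite{BT}), the
pair $(n^{-H'}\sum_{k\le nt}\xi_k,\ n^{-H}\sum_{k\le nt}\He_q(\xi_k))$
converges in finite-dimensional distributions to $(c_1B_t,c_2Z_t)$, with
$c_1,c_2>0$. Its second component depends only on the $|\xi_k|$, and its
first component has bounded fourth moments. Hence
$\E[X(f)X(h)\psi(Z_{t_1},\dots,Z_{t_r})]\ge0$ for nonnegative step functions
$f,h$, times $t_i\in[0,1]$ and bounded continuous $\psi\ge0$. The lemma
follows by approximation.
\end{pf}

\begin{pf}[Proof of Theorem \ref{info}]
Let $(\mathcal K,\mathcal L)$ be one of the pairs $(\F,\F)$, $(\G,\F)$,
$(\G,\G)$. By the chain rule and dilation invariance, the function
$r\mapsto I(\mathcal K_{-\infty,0};\mathcal L_{1,e^r}\,|\,\mathcal L_{0,1})$
is additive. It therefore equals $c(\mathcal K,\mathcal L)\,r$ with
$c(\mathcal K,\mathcal L)\in[0,\infty]$. A M\"obius map sends $(s',s,t,t')$
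to $(-\infty,0,1,e^r)$, where $r=\lambda([s',s]\times[t,t'])$. So
\begin{equation}\label{cKL}
I(\mathcal K_{s',s};\mathcal L_{t,t'}\,|\,\mathcal L_{s,t})
=c(\mathcal K,\mathcal L)\,\lambda([s',s]\times[t,t']).
\end{equation}

Conditional information is not monotone in the conditioning field, so we
compare the three constants through the unconditional quantities
$i_n=I(\mathcal K_{-\infty,-1};\mathcal L_{0,e^n})$. By Proposition
\ref{gauss}, $i_0<\infty$. By the chain rule and a dilation,
\[
i_{n+1}=i_n+I(\mathcal K_{-\infty,-e^{-n}};\mathcal L_{1,e}\,|\,
\mathcal L_{0,1}),
\]
and the last term increases to $c(\mathcal K,\mathcal L)$. Thus
$i_n/n\to c(\mathcal K,\mathcal L)$. As $i_n$ is monotone in both
$\sigma$-fields, Proposition \ref{gauss} gives
\[
c:=c(\F,\F)\le c(\G,\F)\le c(\G,\G)\le\delta^2/2 .
\]

Now let $q$ be even and suppose that $c=\delta^2/2$. Then
$c(\G,\F)=c(\F,\F)<\infty$. By (\ref{cKL}) and the chain rule,
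$I(\G_{0,1};\F_{t,t'}\,|\,\F_{0,t})=0$ for $1<t<t'$. If $f$ is bounded with
compact support in $(1,\infty)$ and $t$ is close to $1$, we obtain
\[
\E[Z(f)\,|\,\G_{0,1}\vee\F_{0,t}]=\E[Z(f)\,|\,\F_{0,t}].
\]
Let $t\downarrow1$. The field on the left lies between $\G_{0,1}$ and
$\G_{0,t}$, so right-continuity shows that $\E[Z(f)\,|\,\G_{0,1}]$ is
$\F_{0,1}$-measurable.

For $z>1$, normalize $p_{[0,1],z}$ to
$\phi_z(x)=b(z)w_{0,1}(x)/(z-x)$, where the smooth function $b>0$ is such
that $X(\phi_z)$ has variance one. By (\ref{pred}), $\He_q(X(\phi_z))$ is
$\F_{0,1}$-measurable for every $z>1$. Put $\phi=\phi_2$,
$\phi'=\partial_z\phi_z|_{z=2}$, $Y=X(\phi)$ and $Y'=X(\phi')$.
Differentiating in $z$, we see that $\He_q(Y)$ and $\He_q'(Y)Y'$ are both
$\F_{0,1}$-measurable.

The polynomial $\He_q$ is even. For $K$ large, the event $\{|Y|>K\}$ equals
$\{\He_q(Y)>\He_q(K)\}$, and on it $Y^2$ and $Y/\He_q'(Y)$ are functions of
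$\He_q(Y)$. Hence, for every $\varepsilon>0$,
\[
\Gamma=\{|Y|>K,\ Y(Y+\varepsilon Y')<0\}\in\F_{0,1}.
\]
The ratio $\phi'/\phi=b'(2)/b(2)-1/(2-x)$ is not constant, so $(Y,Y')$ is
nondegenerate and $\PP(\Gamma)>0$. The ratio is bounded, so
$\phi+\varepsilon\phi'\ge0$ for small $\varepsilon$. Then
$\E[1_\Gamma X(\phi)X(\phi+\varepsilon\phi')]<0$ contradicts Lemma
\ref{grif}.
\end{pf}

\section{Rigidity of the information drift}\label{SecRig}

In this section and the next, $q$ is even. By Theorem \ref{info} we can fix
$\gamma$ with
\begin{equation}\label{gamma}
\sqrt{2c}<\gamma<\delta<\tfrac12 .
\end{equation}
A martingale \emph{with base $s$} is a martingale for $(\F_{s,u})_u$, and we
use the same term for intensities and predictable processes. A \emph{backward
martingale with base $u$} is a martingale for $(\F_{x,u})_x$ as $x$
decreases. For $s<t<t'$ we consider two classes of processes
$(N_u)_{t\le u\le t'}$ with $N_t=0$:
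\begin{itemize}
\item $\B(s;t,t')$ consists of the continuous martingales with base $s$ such
that $d\langle N\rangle_u\le du$;
\item $\mathcal C(s;t,t')$ consists of the integrable counting processes
which are adapted to $(\F_{s,u})_u$ and have an intensity with base $s$.
\end{itemize}
Our aim is to show that these classes are trivial. We first see what happens
when the base is moved to the left.

\begin{lemma}\label{drift}
Let $x'<x<t<t'$ and $S=[x',x]\times[t,t']$.
\begin{itemize}
\item[(i)] Let $N$ be a continuous $\R^k$-valued martingale on $[t,t']$ with
base $x$, such that $d\langle N\rangle_u\le\mathrm{Id}\,du$. There is a
predictable $\theta$ with base $x'$ such that $N-\int_t^\cdot\theta_u\,du$ is
a martingale with base $x'$, and
$\E\int_t^{t'}|\theta_u|^2du\le\gamma^2\lambda(S)$.
\item[(ii)] Let $N^1,\dots,N^k\in\mathcal C(x;t,t')$ have intensities
$\ell^j$ and no common jumps. Then they have intensities $\tilde\ell^j$ with
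base $x'$, and
\[
\E\int_t^{t'}\sum_j\Big((\tilde\ell^j_u)^{1/2}-(\ell^j_u)^{1/2}\Big)^2du
\le\gamma^2\lambda(S).
\]
\end{itemize}
\end{lemma}

\begin{pf}
Let $P$ be the joint law of the increments of $Z$ in $[x',x]$, $[x,t]$ and
$[t,t']$. Let $R$ be the corresponding law under which the first and third
are conditionally independent given the second. Then
$D(P\,|\,R)\le\frac12\gamma^2\lambda(S)$. Under $R$, martingales on $[t,t']$
with base $x$ remain martingales with base $x'$.

(i) For bounded simple predictable $\varphi$ with base $x'$, the variable
$\Psi=\int\varphi\cdot dN-\frac12\int|\varphi|^2du$ satisfies
$\E_R[e^\Psi]\le1$. Apply (\ref{DV}) and optimize over multiples of
$\varphi$:
\[
\E\int\varphi\cdot dN\le\gamma\,\lambda(S)^{1/2}
\Big(\E\int|\varphi|^2du\Big)^{1/2}.
\]
The Riesz representation theorem provides $\theta$.

(ii) In the same way, the exponential supermartingale of the counting
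processes gives, for bounded predictable $\varphi^j$ with base $x'$,
\[
\sum_j\E\Big[\int\varphi^jdN^j-\int(e^{\varphi^j}-1)\ell^jdu\Big]
\le\tfrac12\gamma^2\lambda(S).
\]
Taking large multiples of indicators shows that $\PP(d\omega)dN^j$ is
absolutely continuous with respect to $\PP(d\omega)\ell^jdu$ on the
predictable sets with base $x'$. So $\tilde\ell^j$ exists. Now take for
$\varphi^j$ truncations of $\log(\tilde\ell^j/\ell^j)$, and use monotone
convergence and the inequality $y\log y-y+1\ge(\sqrt y-1)^2$.
\end{pf}

For $N\in\B(s;t,t')$ and $x\le s$, let $\theta(x,u)$ be the drift of $N$ with
base $x$, so that $\theta(s,u)=0$. For $N\in\mathcal C(s;t,t')$, let
$\ell(x,u)$ be its intensity with base $x$. If $x'<x\le s$, projection on the
smaller filtration gives
\[
\theta(x,u)=\E[\theta(x',u)\,|\,\F_{x,u}],\qquad
\ell(x,u)=\E[\ell(x',u)\,|\,\F_{x,u}]
\]
for almost every $u$. Defining them first for rational $x$ and regularizing,
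we get jointly measurable versions which, for almost every $u$, are
c\`adl\`ag backward martingales in $x$. Then $\ell(\cdot,u)^{1/2}$ is a
backward supermartingale. With $[\,\cdot\,]$ denoting quadratic variation in
$x$, jumps included, we set in the two cases
\[
\nu_N(dx,du)=[\theta(\cdot,u)](dx)\,du,\qquad
\nu_N(dx,du)=[\ell(\cdot,u)^{1/2}](dx)\,du .
\]
These quadratic variations are limits in measure of sums of squared
increments, so they are jointly measurable. We view $\nu_N$ as a random
measure on $\Delta=\{(x,u):x<u\}$, carried by $(-\infty,s)\times(t,t']$.

Lemma \ref{drift} bounds the mean of $\nu_N$. The next lemma turns such a
bound into an almost sure one. We write $gS=\{(g(x),g(u)):(x,u)\in S\}$, and
$\vee$ denotes the least upper bound of measures.

\begin{lemma}\label{rigid}
Let $\mathcal V$ be a family of random measures on $\Delta$ with the
following properties.
\begin{itemize}
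\item[(a)] Each $\nu\in\mathcal V$ has the form $\nu_u(dx)\,du$.
\item[(b)] $\E[\nu_1\vee\dots\vee\nu_k]\le\gamma^2\lambda$ for all
$\nu_1,\dots,\nu_k\in\mathcal V$.
\item[(c)] If $\nu\in\mathcal V$ and $g$ is a M\"obius map without pole in a
compact interval $J$, there is $\tilde\nu\in\mathcal V$ such that
$\tilde\nu(gS)=U_g\nu(S)$ for all Borel $S\subset\Delta\cap J^2$.
\end{itemize}
Then every $\nu\in\mathcal V$ satisfies $\nu\le\gamma^2\lambda$ almost
surely.
\end{lemma}

\begin{pf}
Fix $\psi>0$ with $\int\psi\,d\lambda<\infty$. Choose an increasing sequence
of finite maxima of elements of $\mathcal V$ along which the mean integral of
$\psi$ tends to its supremum, and call its limit $\bar\nu$. This is the
smallest random measure which dominates each $\nu\in\mathcal V$ almost
surely, and $\E[\bar\nu]\le\gamma^2\lambda$. Applying (c) to $g$ and to
$g^{-1}$ gives
\begin{equation}\label{cov}
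\bar\nu(gS)=U_g\bar\nu(S),\qquad S\subset\Delta\cap J^2 .
\end{equation}

By (a), for a compact interval $A$ the measure $\bar\nu(A\times du)$ has a
density. Lebesgue's differentiation theorem for $L^1(\Omega)$-valued
functions shows that, for almost every $u$, the limit
\[
\eta_u(A)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}
\bar\nu(A\times[u,u+\varepsilon])
\]
exists in $L^1(\Omega)$ and equals this density, for all
$A\subset(-\infty,u)$ with rational endpoints. Because
$\E[\bar\nu]\le\gamma^2\lambda$, the limit then exists for all compact
intervals $A\subset(-\infty,u)$.

Fix such a $u$ and send it to infinity with the coordinate $y=1/(u-x)$. Put
$\eta(y,y')=\eta_u([u-1/y,u-1/y'])$ for $0<y<y'$. This is an additive
function of the interval, with mean at most $\gamma^2(y'-y)$. For $a>0$ and
$b\ge0$, let $g_{a,b}$ be the M\"obius map which reads $y\mapsto ay+b$ in
this coordinate. It fixes $u$, has derivative $1/a$ there, and has no pole in
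$(-\infty,u]$. So (\ref{cov}) gives
\[
U_{g_{a,b}}\,\eta(y,y')=a^{-1}\eta(ay+b,ay'+b).
\]
Let $h=y'-y$. Using $(a,b)=(n,0)$ and then $(a,b)=(1,(n-1)y)$, we obtain the
equalities in law
\[
\eta(y,y')\overset{d}{=}\frac1n\,\eta(ny,ny+nh)
\overset{d}{=}\frac1n\,\eta(y,y+nh)
=\frac1n\sum_{k=0}^{n-1}U_{g_{1,h}}^k\,\eta(y,y').
\]
The map $g_{1,h}$ is conjugate to a translation, so $U_{g_{1,h}}$ is ergodic
and the right-hand side tends to $\E[\eta(y,y')]$. Hence $\eta(y,y')$ is
almost surely constant. Integrating in $u$, we find that $\bar\nu$ equals its
mean on all rational rectangles, and therefore
$\bar\nu\le\gamma^2\lambda$ almost surely.
\end{pf}

\begin{proposition}\label{as}
If $N$ belongs to $\B(s;t,t')$ or to $\mathcal C(s;t,t')$, then
$\nu_N\le\gamma^2\lambda$ almost surely.
\end{proposition}

\begin{pf}
We apply Lemma \ref{rigid} twice: to all $\nu_N$ with $N$ in one of the
classes $\B$, and to all $\nu_N$ with $N$ in one of the classes $\mathcal C$.
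Property (a) holds by definition.

For (c), we may restrict $N$ to times in $J$ and assume $s\in J$, since
otherwise $\nu_N(J^2)=0$. In the two cases put
\begin{equation}\label{tc}
\tilde N_{g(u)}=\int_t^ug'(v)^{1/2}\,d(U_gN)_v,\qquad
\tilde N_{g(u)}=U_gN_u .
\end{equation}
These processes lie in the corresponding classes with base $g(s)$. The drift,
or the square root of the intensity, of $\tilde N$ at $(g(x),g(u))$ is
$g'(u)^{-1/2}$ times the image under $U_g$ of that of $N$ at $(x,u)$. This
factor compensates the Jacobian in $u$, so $\nu_{\tilde N}$ is as required.

For (b), take $N^1,\dots,N^k$. It suffices to consider a rectangle
$S=[x',x)\times(v,v']$ with $x<v$ which, for each $i$, is inside or disjoint
from the set $(-\infty,s_i)\times(t_i,t_i']$ attached to $N^i$. We discard
the indices of the second kind and restrict time to $[v,v']$.

\emph{Continuous martingales.} Subtract from each $N^i$ its drift with base
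$x$. This changes neither its bracket nor the restriction of $\nu_{N^i}$ to
$S$. So we may assume that all $N^i$ have base $x$. Write
$d\langle N\rangle_u=a_u\,du$ for the matrix bracket of
$N=(N^1,\dots,N^k)$. Put $\hat N=\int a^{-1/2}dN$, using the pseudo-inverse.
Then $d\langle\hat N\rangle\le\mathrm{Id}\,du$ and $dN=a^{1/2}d\hat N$, so
the drifts satisfy $\theta(y,u)=a_u^{1/2}\hat\theta(y,u)$ for $y\le x$. The
rows of $a_u^{1/2}$ have norm at most one and do not depend on $y$. Hence
$[\theta^i(\cdot,u)]\le\sum_j[\hat\theta^j(\cdot,u)]$ as measures, and Lemma
\ref{drift}(i) gives
\[
\E[(\nu_{N^1}\vee\dots\vee\nu_{N^k})(S)]
\le\E\int_v^{v'}|\hat\theta(x',u)|^2du\le\gamma^2\lambda(S).
\]

\emph{Counting processes.} For nonempty $A\subset\{1,\dots,k\}$, let
$\hat N^A$ count the times at which exactly the $N^i$ with $i\in A$ jump.
These processes belong to $\mathcal C(x;v,v')$ and have no common jumps, and
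$\ell^i=\sum_{A\ni i}\hat\ell^A$. The Euclidean norm is $1$-Lipschitz, so
$\nu_{N^i}\le\sum_A\nu_{\hat N^A}$ on $S$. Apply Lemma \ref{drift}(ii) on
each interval of a partition of $[x',x]$, add, and let the mesh tend to zero.
Fatou's lemma gives $\sum_A\E[\nu_{\hat N^A}(S)]\le\gamma^2\lambda(S)$.
\end{pf}

\section{Singularity of the martingales}\label{SecSing}

\subsection{A nonlinear Levinson recursion}
We use two parametrizations of time. On the \emph{line} everything is as
above, and we put $\sigma(r)=r$. On the \emph{circle}, for real
$s<t<s+\pi$, we replace $\F_{s,t}$ by the $\sigma$-field of the arc
$\tan([s,t])$, we define the classes $\B$ accordingly, and we put
$\sigma(r)=\sin r$.

Shifts of the angle are M\"obius maps, so every such arc can be moved into
$\R$. The pull-back of $\lambda$ by $\tan$ is $dx\,du/\sin^2(u-x)$, and the
time change (\ref{tc}), without $U_g$, can be made with any increasing
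diffeomorphism. In both parametrizations, Proposition \ref{as} therefore says
that the drift of $N\in\B(s;t,t')$ satisfies
\begin{equation}\label{bound}
[\theta(\cdot,u)](dx)\le\frac{\gamma^2\,dx}{\sigma(u-x)^2}
\qquad\text{almost surely, for almost every }u .
\end{equation}

Let $\B^*(s',s;u)$ be the class of continuous backward martingales
$(N_x)_{s'\le x\le s}$ with base $u$, with $N_s=0$ and with bracket measure
at most $dx$. For a real $F\in L^2(\Omega)$ define
\[
A(s;t,t')=\sup_{N\in\B(s;t,t')}\E[FN_{t'}],\qquad
A^*(s',s;u)=\sup_{N\in\B^*(s',s;u)}\E[FN_{s'}].
\]
Martingales can be split and concatenated, so $A$ is additive in the interval
$[t,t']$. Also $0\le A(s;t,t')\le\|F\|_2(t'-t)^{1/2}$. Thus $A(s;\cdot)$ is a
measure without atoms, and so is $A^*(\cdot\,;u)$.

\begin{lemma}\label{lev}
Let $s'<s<t<t'$, with $t'-s'<\pi$ in the case of the circle. Then
\[
A(s;t,t')\le A(s';t,t')
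+\gamma\int_t^{t'}\int_{s'}^s\frac{A^*(dx;u)}{\sigma(u-x)}\,du .
\]
The mirror inequality, with the roles of $A$ and $A^*$ exchanged, also holds.
\end{lemma}

\begin{pf}
If $N\in\B(s;t,t')$, then $N_{t'}=N'_{t'}+\int_t^{t'}\theta(s',u)du$ with
$N'\in\B(s';t,t')$. By (\ref{bound}), for almost every $u$ the backward
martingale $\theta(\cdot,u)$ is continuous, and it is the integral of the
deterministic function $\gamma/\sigma(u-x)$ against an element of
$\B^*(s',s;u)$. Approximating that function by step functions gives
\[
\E[F\theta(s',u)]\le\gamma\int_{s'}^s\frac{A^*(dx;u)}{\sigma(u-x)} .
\]
This proves the inequality. Its mirror image follows by reflection.
\end{pf}

\subsection{Continuous martingales}
The next proposition is the only place where the strict inequality
$\gamma<\delta$ is needed.

\begin{proposition}\label{lin}
If $N\in\B(s;t,t')$, then $\E[N_{t'}Z(f)]=0$ for every $f\in L^{1/H}(\R)$.
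\end{proposition}

\begin{pf}
We work on the line. Fix $m\in\R$ and take $F=\mathcal E(mw_{a,b})$, where
$[a,b]$ contains all the times under consideration. This density adds the
constant $m$ to the noise $X$ on $[a,b]$. Since
$\E[F\,|\,\G_{s,t}]=\mathcal E(mw_{s,t})$, the quantities $A$ and $A^*$ do
not depend on $[a,b]$. By translation and reflection invariance there is a
measure $\Phi$ on $(0,\infty)$ such that
\[
A(s;s+r,s+r')=A^*(s-r',s-r;s)=\Phi((r,r']).
\]
For $N\in\B(0;r_0,r)$ and $\tau>0$, inequality (\ref{DV}) gives
$\tau\E[FN_r]\le\frac12m^2\kappa r^\alpha+\frac12\tau^2r$. Optimizing in
$\tau$, we get $\Phi((0,r])\le|m|\kappa^{1/2}r^{1-\delta}$. Summing over
dyadic intervals,
\[
G(y):=\int_y^\infty\frac{\Phi(dz)}{z}=O(y^{-\delta}).
\]
Lemma \ref{lev}, with $s=0$ and $s'=-h$, gives
\begin{equation}\label{rec}
\Phi((r,r'])\le\Phi((r+h,r'+h])+\gamma\int_r^{r'}G(y)\,dy .
\end{equation}
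As $\Phi((0,r])=o(r)$, the first term on the right has lower limit zero when
$h\to\infty$. Hence $\Phi(dy)\le\gamma G(y)dy$. Thus $G$ is locally
Lipschitz and $-yG'(y)\le\gamma G(y)$, which means that $y^\gamma G(y)$ is
nondecreasing. It tends to zero at infinity because $\gamma<\delta$. So $G=0$
and $\Phi=0$.

The classes are symmetric, so $\E[N_{t'}\mathcal E(mw_{s,t'})]=0$ for all $m$
and all $N\in\B(s;t,t')$. The coefficient of $m^q$ gives
$\E[N_{t'}\wick{M(s,t')^q}]=0$. This remains true whenever the bracket of $N$
has a bounded density, a property which M\"obius maps preserve. Let
$J=[s,t']$ and $z\notin J$, and take $g$ as in (\ref{p}). We apply the
identity to the martingale $y\mapsto U_{g^{-1}}N_{g(y)}$ and transform back
by $U_g$. This gives $\E[N_{t'}\wick{X(p_{J,z})^q}]=0$. By (\ref{pred}) and
density,
\begin{equation}\label{out}
\E[N_{t'}Z(f)]=0\qquad\text{if }f\text{ vanishes on }[s,t'].
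\end{equation}

Finally let $f$ be bounded with compact support, and cut $[t,t']$ into $n$
equal intervals $[t_k,t_{k+1}]$. The increment $N_{t_{k+1}}-N_{t_k}$ is
orthogonal to $Z(f1_{[s,t_k]})$ by the martingale property, and to
$Z(f1_{[s,t_{k+1}]^c})$ by (\ref{out}). The remaining part
$Z(f1_{[t_k,t_{k+1}]})$ has norm $O(n^{-H})$. Summing over $k$ gives
$\E[N_{t'}Z(f)]=O(n^{1/2-H})$, which tends to zero. Such $f$ are dense in
$L^{1/H}$.
\end{pf}

By M\"obius maps, time changes and reflection, Proposition \ref{lin} also
holds on the circle and for the backward classes.

\begin{proposition}\label{cont}
The classes $\B$ and $\B^*$ contain only the zero process.
\end{proposition}

\begin{pf}
We work on the circle. Let $f$ be bounded with compact support in $\R$, and
let $F$ be the real or imaginary part of $e^{iZ(f)}$. We first estimate $A$
when almost the whole circle has been observed.

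Let $t=s+\pi-\varepsilon<t'<s+\pi$ and $N\in\B(s;t,t')$. Let $f_1$ be the
restriction of $f$ to the arc $\tan([t,s+\pi])$. The variable
$F_0=e^{iZ(f-f_1)}$ is known at time $t$, so the products of $N$ with the
real and imaginary parts of $F_0$ belong to $\B(s;t,t')$. By the martingale
property and Proposition \ref{lin}, $\E[F_0(1+iZ(f_1))N_{t'}]=0$. The support
of $f_1$ has measure $O(\varepsilon)$, uniformly in $s$, so
$\|Z(f_1)\|_4=O(\varepsilon^H)$ by hypercontractivity. Therefore
\begin{equation}\label{hole}
A(s;t,t')\le\tfrac12\|Z(f_1)\|_4^2\,\varepsilon^{1/2}
=O(\varepsilon^{2H+1/2}),
\end{equation}
and the same estimate holds for $A^*$.

Now average over rotations. Define a measure on $(0,\pi)$ by
\[
\Phi((r,r'])=\int_0^\pi\big[A(s;s+r,s+r')+A^*(s-r',s-r;s)\big]\,ds .
\]
The integrand is $\pi$-periodic. It is also continuous, because changing $s$
amounts to applying a rotation to $F$, and rotations act continuously on
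$L^2(\Omega)$. Put $G(y)=\int_y^\pi\Phi(dz)/\sin z$. By (\ref{hole}),
\[
\Phi((\pi-\varepsilon,\pi))=O(\varepsilon^{2H+1/2}),\qquad
G(\pi-\varepsilon)=O(\varepsilon^{2H-1/2}).
\]
Integrating the two inequalities of Lemma \ref{lev} over rotations and adding
them, we obtain (\ref{rec}) for $0<h<\pi-r'$. Letting $h\uparrow\pi-r'$ gives
\[
\Phi((r,r'])\le O\big((r'-r)^{2H+1/2}\big)+\gamma\int_r^{r'}G(y)\,dy .
\]
Since $2H+\frac12>1$, subdividing $(r,r']$ removes the first term. Hence
$-G'(y)\sin y\le\gamma G(y)$, and $\tan(y/2)^\gamma G(y)$ is nondecreasing.
It tends to zero as $y\uparrow\pi$, because
$\gamma<\frac12<2H-\frac12$. So $\Phi=0$, and by continuity $A$ and $A^*$
vanish identically.

The variables $e^{iZ(f)}$ are total in $L^2(\F_\R)$. Hence all elements of
$\B$ and $\B^*$ on the circle are zero. A time change gives the same
conclusion on the line.
\end{pf}

\subsection{Martingales with jumps}

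\begin{proposition}\label{jump}
If $N\in\mathcal C(s;t,t')$ has a bounded intensity, then $N=0$.
\end{proposition}

\begin{pf}
By Proposition \ref{as}, for almost every $u$ the process
$\ell(\cdot,u)^{1/2}$ is continuous and has an absolutely continuous
quadratic variation. By It\^o's formula, the continuous backward martingale
$\ell(\cdot,u)$ has a bracket with a density, say $b$. The integral of
$(1+b)^{-1/2}$ against it belongs to $\B^*$, and so vanishes by Proposition
\ref{cont}. Thus $\ell(x,u)$ does not depend on $x$. In other words, the
compensated process $\bar N=N-\int_t^\cdot\ell(s,u)du$ is a martingale with
every base $x<s$.

Let $t\le u<u'\le t'$. Consider a closed arc $J$ of $\R\cup\{\infty\}$ which
ends at $u$, contains $[s,u]$ and does not meet $(u,u']$. Some M\"obius map
sends $J\cup[u,u']$ into $\R$. Applying the previous paragraph to the
transformed process gives $\E[\bar N_{u'}-\bar N_u\,|\,\F_J]=0$. Letting $J$
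increase, we see that $\bar N_{u'}-\bar N_u$ is orthogonal to every bounded
function of the increments of $Z$ outside $[u,u']$.

Let $f$ be bounded with compact support, and cut $[t,t']$ into $n$ equal
intervals $[t_k,t_{k+1}]$. Then
\[
\big|\E[e^{iZ(f)}\bar N_{t'}]\big|
\le\sum_k\|Z(f1_{[t_k,t_{k+1}]})\|_2\,
\|\bar N_{t_{k+1}}-\bar N_{t_k}\|_2=O(n^{1/2-H}).
\]
Hence $\bar N=0$. So the counting process $N$ is continuous, and it vanishes.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
There is a predictable process $h$ with values in $[0,1]$ such that
$du=h_u(du+d\langle M\rangle_u)$. Fix $0<t<t'$ and put
$N=\int_t^\cdot h^{1/2}dM$ on $[t,t']$, so that
$d\langle N\rangle_u=h_u\,d\langle M\rangle_u\le du$.

The continuous martingale part of $N$ lies in $\B(0;t,t')$, so it is zero by
Proposition \ref{cont}. The process which counts the jumps of $N$ larger than
$\varepsilon$ in absolute value has intensity at most $\varepsilon^{-2}$, so
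it is zero by Proposition \ref{jump}. Hence $N=0$. It follows that, on
$(0,\infty)$, the measure $d\langle M\rangle$ is carried by $\{u:h_u=0\}$.
This set has Lebesgue measure zero by the definition of $h$.
\end{pf}

\section{Consequences for innovations and prediction}\label{SecCons}

\begin{pf}[Proof of Theorem \ref{cons}]
We begin with (c). The projections $\E[\,\cdot\,|\,\F_t]$ define a
projection-valued measure $\Pi$ on $(0,\infty)$, and
$dv=\|\Pi(dt)F\|_2^2$. If $U_a$ is the action of the dilation by $a>0$, then
$\|\Pi(aS)F\|_2=\|\Pi(S)U_a^{-1}F\|_2$, which is continuous in $a$. When $S$
is Lebesgue negligible, Fubini's theorem gives
$\int_0^\infty\|\Pi(aS)F\|_2^2\,da=0$. Hence $\Pi(S)F=0$. Since $v$ is
right-continuous at $0$, it is absolutely continuous.

The second moment in (c) equals $\varepsilon^{-1}(v(t+\varepsilon)-v(t))$,
which tends to $v'(t)$ for almost every $t$. On the other hand, by Theorem
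\ref{main} and Fubini's theorem, for almost every $t$ we have
$\varepsilon^{-1}(\langle M\rangle_{t+\varepsilon}-\langle M\rangle_t)\to0$
almost surely. Lenglart's inequality gives the convergence in probability.

For (a), fix $T>0$ and let $\varphi_t(\xi)=\E[e^{i\xi L_t}]$. For $\xi$ near
zero, $|\varphi_t(\xi)|\ge|\varphi_T(\xi)|>0$ for all $t\le T$. Then
$e^{i\xi L_t}/\varphi_t(\xi)$ is a bounded martingale on $[0,T]$ whose
squared modulus $v(t)=|\varphi_t(\xi)|^{-2}$ is deterministic. The brackets
of its real and imaginary parts therefore add up to $v(t)-v(0)$. This
function is absolutely continuous by (c) and singular by Theorem \ref{main},
so it is zero. As $\F_0$ is trivial, $|\varphi_T(\xi)|=1$ for all small
$\xi$. Hence $L_T$ is deterministic.

For (b), the quadratic variation of a continuous semimartingale is the
bracket of its local martingale part, to which Theorem \ref{main} applies. A
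Brownian motion under an equivalent probability would be a continuous
$\PP$-semimartingale with quadratic variation $t$.
\end{pf}

\begin{remark}\label{odd}
An elementary variation in the spirit of \cite{CTV} shows that $q$ has to be
even. Let $q$ be odd and $Y_k=Z_{k+1}-Z_k$. By the product formula, $Y_0^3$
is a sum over odd $j\le3q$ of terms
$I_j(\int k_{u_1}\otimes\dots\otimes k_{u_j}\,\mu_j(du))$, where the $\mu_j$
are positive measures on $[0,1]^j$. They are finite, since these kernels are
square-integrable and $|u-v|^{-\alpha}\ge1$ on $[0,1]$. The mass $b$ of
$\mu_1$ is positive: contract two of the factors $(q+1)/2$ times with each
other, and each of them $(q-1)/2$ times with the third.

The stationary sequence $Y_k^3-b(B_{k+1}-B_k)$ then has covariance
$O(k^{-3\alpha}+k^{-1-\alpha})$, so its partial sums are $o(n^{H'})$ in
$L^2(\Omega)$. By self-similarity,
\[
(n/t)^{3H-H'}\sum_{k=0}^{n-1}\big(Z_{(k+1)t/n}-Z_{kt/n}\big)^3
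\longrightarrow bB_t\qquad\text{in }L^2(\Omega).
\]
Thus $\F_t=\G_{0,t}$, which is a Brownian filtration.
\end{remark}

\end{document}
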